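\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[The timelike tube theorem from the maximum principle]{The timelike tube theorem on curved spacetimes from the maximum principle}
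\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the timelike tube theorem of Strohmaier and Witten for quantum fields on real analytic spacetimes, under their original hypotheses. It uses neither analytic wavefront sets nor the microlocal Holmgren theorem. The estimate that defines an analytic vector is tested on Gaussians, and the maximum principle is applied in one complex frequency variable. The same argument yields the Reeh-Schlieder theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a quantum field $\Phi$ in Minkowski space, positivity of energy forces the observables in a thin tube around a timelike segment to generate those of the double cone spanned by the segment. This is the timelike tube theorem of Borchers and Araki (\cite{Borchers,Araki}). A curved spacetime has no conserved energy, and Strohmaier and Witten (\cite{SW}) replace the spectrum condition by an asymptotic one. They call a vector $\Omega$ {\sl analytic} if
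$$
 \|\Phi(f_h)\Phi(q_{1,h})\cdots\Phi(q_{n,h})\Omega\| = O(e^{-\delta/h}), \qquad h \searrow 0,
$$
whenever $f_h$ oscillates at frequencies $\xi/h$ with $\xi$ outside the backward light cone and the $q_{j,h}$ do not oscillate on that scale. For a real analytic spacetime and an analytic vector that generates the domain of the field, they obtain two results. Informally, these read as follows.

\medskip
{\bf Timelike tube theorem} (Theorem \ref{tube}): The von Neumann algebra of an open set $\calO$ equals that of its timelike envelope, the region swept out by deforming timelike curves in $\calO$ through timelike curves with the same endpoints.

\medskip
{\bf Reeh-Schlieder theorem} (Theorem \ref{RS}): The fields in any non-empty open set generate a dense subspace from $\Omega$.

\medskip
The proof in \cite{SW} first converts analyticity into a condition on the analytic wavefront sets of vector-valued distributions on $M^n$ (Propositions 2.5 and 4.2 there, which rest on Appendix E). It then uses the agreement of the FBI definition of that set with H\"ormander's, the calculus of \cite{SVW} for such distributions, and the microlocal Holmgren theorem \cite[Theorem 8.5.6$'$]{Hormander}. The sketch in \cite{SW2}, which assumes a dense set of analytic vectors, depends on the last theorem as well.

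In this paper all of these steps are replaced by one observation. Suppose that a matrix element $w$ of the field vanishes for $x_1>0$, and consider
$$
 W(z) = w\big(e^{z x_1/h}\, e^{-|x-a|^2/2h}\big).
$$
By the support condition, $W$ is polynomially bounded in the half-plane $\Re z \geq 0$. For imaginary $z$ the test function is a wave packet, so by hypothesis $W$ is exponentially small on a segment of the boundary. The maximum principle makes it exponentially small for real $z>0$ too. But for real $z$ the test function is a multiple of a non-oscillating Gaussian with shifted centre, and such Gaussians approximate delta functions. Hence $w$ vanishes slightly beyond $x_1=0$. Apart from calculus, the proof needs only the closed graph and Banach-Steinhaus theorems and the two-constants theorem in a half-plane.

Several ideas are taken from earlier work. Spreading the exponential decay of a Gaussian transform by the maximum principle is the idea behind Sj\"ostrand's proof of Kashiwara's watermelon theorem (\cite{Sjostrand}). The closest argument to our Proposition \ref{key} is the one in \cite[Section 4]{DKSU}, which also ends by letting Gaussians concentrate. Our choice of $W$ dispenses with the barrier function and the Hopf lemma used there. Exterior normals are borrowed from \cite[Section 8.5]{Hormander}. The reduction to matrix elements of a commutator and the sweeping by timelike tubes follow \cite{SW}; the sweeping already appears in \cite{Strohmaier}, where the Klein-Gordon field is treated. The Reeh-Schlieder theorem on analytic spacetimes is due to \cite{SVW}. The contribution here is a direct route from the defining estimate to both theorems.

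Section \ref{fields} recalls the setting and extracts the only estimate we need. Section \ref{ucp} contains the maximum principle argument, and Section \ref{ttt} the proofs of the two theorems. The appendix checks that Gaussians are among the test functions allowed in the definition of an analytic vector.

\section{Quantum fields on spacetimes}\label{fields}

Let $(M,g)$ be a connected real analytic spacetime of dimension $d$ and signature $(+,-,\ldots,-)$. We write $V^-\subset T^*M$ for the closed backward light cone, including the zero section. A covector is spacelike if it is not in $V^-\cup(-V^-)$. This is the case for every non-zero covector that annihilates a timelike vector.

\subsection{Fields and local algebras}

The framework is that of \cite[Section 4]{SW}. Let $D$ be a dense subspace of a Hilbert space $\calH$. A quantum field is a linear map $\Phi: C_0^\infty(M)\to\mathrm{End}(D)$ such that $f\mapsto\Phi(f)v \in \calH$ is continuous and $\langle v',\Phi(f)v\rangle=\langle\Phi(\bar f)v',v\rangle$ for all $v,v'\in D$. Let $\calA(\calO)$ be the unital $*$-algebra generated by the $\Phi(f)$ with $f \in C_0^\infty(\calO)$, and put $\calA=\calA(M)$. The {\sl graph topology} on $D$ is given by the semi-norms $\|Bv\|$, $B\in\calA$. The local von Neumann algebra is the commutant $\calR(\calO)=\calC(\calO)'$, where $\calC(\calO)$ is the set of bounded operators $A$ for which
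\begin{equation}\label{comm}
 Q_f(v',v) := \langle v',A\Phi(f)v\rangle-\langle\Phi(\bar f)v',Av\rangle
\end{equation}
vanishes for all $f\in C_0^\infty(\calO)$ and $v,v'\in D$.

We fix $\Omega\in D$, and for $q=(q_1,\ldots,q_n)\in C_0^\infty(M)^n$, $n \geq 0$, we abbreviate
$$
 \Psi(q)=\Phi(q_1)\cdots\Phi(q_n)\Omega .
$$
Every $B\in\calA$ is closable, so $q\mapsto B\Psi(q)$ is separately continuous by the closed graph theorem. By the Banach-Steinhaus theorem, any separately continuous multilinear map $w$ from $C_0^\infty(M)^n$ to a Banach space satisfies
\begin{equation}\label{order}
 \|w(q)\|\leq C\,\|q_1\|_{C^k}\cdots\|q_n\|_{C^k}
\end{equation}
for test functions supported in a fixed compact set, with $C$ and $k$ depending on that set.

\subsection{Analytic vectors}

We consider families $(f_h)_{0<h\leq 1}$ of test functions that are supported in a fixed compact set and whose $C^k$-norms are each bounded by a power of $h^{-1}$. Such a family is {\sl uniformly microsupported} in a closed set $K\subset T^*M$ if the following holds. Take any analytic chart $y$, a compact subset $L$ of its domain, a test function $\tilde\chi$ in the chart that equals one near $L$, and $\epsilon>0$. Then there is a $\delta>0$ such that for every multi-index $\mu$
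\begin{equation}\label{fbi}
 \eta^\mu\int e^{-|y-y_0|^2/2h-\rmi\eta\cdot y/h}\,(\tilde\chi f_h)(y)\,\der y=O(e^{-\delta/h}),
\end{equation}
uniformly over all $(y_0,\eta)\in L\times\R^d$ at distance at least $\epsilon$ from $K$.

\begin{definition}[{\cite[Definition 4.1]{SW}}]\label{analytic}
The vector $\Omega$ is {\sl analytic} if
$$
 \|\Phi(f_h)\Psi(q_{1,h},\ldots,q_{n,h})\|=O(e^{-\delta/h}) \quad\textrm{for some } \delta>0
$$
whenever $n \geq 0$, the family $(f_h)$ is uniformly microsupported in a compact set disjoint from $V^-$, and the $(q_{j,h})$ are uniformly microsupported in the zero section.
\end{definition}

\subsection{Gaussian test functions}

By a {\sl standard chart} we mean an analytic chart $x$ with image $\{|x|<3\}$. Fix a real function $\chi\in C_0^\infty(\{|x|<3\})$ with $\chi=1$ for $|x|\leq 2$. In a standard chart we put, for $|a|\leq 1$ and $\xi\in\R^d$,
$$
 \psi_{a,\xi}(x)=\chi(x)\,e^{-|x-a|^2/2h+\rmi\xi\cdot x/h}.
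$$
The dependence on $h$ is suppressed, and $(a,\xi)$ is regarded as a point of $T^*M$. We also single out one standard chart for the rest of the paper and call its open unit ball $Y$. For $b\in\overline{Y}{}^{\,n}$ we set $q^b=(\psi_{b_1,0},\ldots,\psi_{b_n,0})$, formed in that chart.

\begin{lemma}\label{gauss}
Let $\Omega$ be analytic, $B\in\calA$ and $n\geq0$. Let $K$ be a compact set of covectors over the closed unit ball of a standard chart, with $K\cap V^-=\emptyset$. Then there is a $\delta>0$ such that
$$
 \|B\,\Phi(\psi_{a,\xi})\Psi(q^b)\|=O(e^{-\delta/h})\quad\textrm{uniformly for } (a,\xi)\in K,\ b\in\overline{Y}{}^{\,n}.
$$
\end{lemma}

\begin{proof}
Put $v=\Phi(\psi_{a,\xi})\Psi(q^b)$. For each $h$ choose $(a,\xi,b)$ so that $\|v\|$ is maximal. By Lemma \ref{admissible}, Definition \ref{analytic} applies to the resulting families. This settles the case $B=1$. In general $\|Bv\|^2\leq\|B^*Bv\|\,\|v\|$, and $\|B^*Bv\|$ is bounded by a power of $h^{-1}$ because of \eqref{order}.
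\end{proof}

\section{Unique continuation}\label{ucp}

Let $S\subset M$ be closed. A non-zero covector $\nu$ at $x_0\in S$ is an {\sl exterior normal} of $S$ if $\nu=\der\varphi(x_0)$ for a smooth real function $\varphi$, defined near $x_0$, whose restriction to $S$ has a local maximum at $x_0$. A closed set without exterior normals is $\emptyset$ or $M$. Indeed, any other closed set has a boundary point. In a chart around it choose a nearby point $p\notin S$, let $x_0\in S$ be closest to $p$, and take $\varphi=-|x-p|^2$.

We use the two-constants theorem (\cite[Theorem 4.3.7]{Ransford}) in the following form. Let $G$ be holomorphic near the half-plane $\Re z\geq0$, with $|G|\leq1$ on that half-plane and $|G|\leq e^{-\Lambda}$, $\Lambda>0$, on the segment $[\rmi,2\rmi]$ or on $[-2\rmi,-\rmi]$. Then for $0<\sigma\leq1$
\begin{equation}\label{twoconst}
 \log|G(\sigma)|\leq-\frac{\Lambda}{\pi}\int_1^2\frac{\sigma\,\der\tau}{\sigma^2+\tau^2}\leq-\frac{\Lambda\sigma}{16}.
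\end{equation}

Let $w(f,q)$ be a separately continuous multilinear form in $f\in C_0^\infty(M)$ and $q\in C_0^\infty(M)^n$. By a partition of unity there is a largest open set $U$ such that $w(f,\cdot)=0$ for all $f\in C_0^\infty(U)$. We write $S(w)=M\setminus U$.

\begin{proposition}\label{key}
Let $\Gamma\subset T^*M\setminus0$ be open and conic, and assume the following.
\begin{enumerate}[\rm (a)]
 \item If $f$ is such that $w(f,\cdot)$ vanishes on $C_0^\infty(Y)^n$, then $w(f,\cdot)=0$.
 \item For every standard chart and every compact $K\subset\Gamma$ over its closed unit ball there is a $\delta>0$ with $w(\psi_{a,\xi},q^b)=O(e^{-\delta/h})$, uniformly for $(a,\xi)\in K$ and $b\in\overline{Y}{}^{\,n}$.
\end{enumerate}
Then $S(w)$ has no exterior normal in $\Gamma\cup(-\Gamma)$.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is such a normal at $x_0 \in S(w)$. In analytic coordinates $y$ centred at $x_0$, Taylor's formula shows that $\nu\cdot y-C|y|^2\leq0$ on $S(w)$ near $x_0$, for some $C$. We take this analytic function as first coordinate and dilate. This gives a standard chart centred at $x_0$ in which $x_1\leq0$ on $S(w)$ and, for one choice of sign, $\pm\der x_1\in\Gamma$ over the closed unit ball. Consider the entire function
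$$
 W(z)=w\big(e^{zx_1/h}\psi_{a,0},\,q^b\big).
$$
All estimates below are uniform in $|a|\leq1$ and $b\in\overline{Y}{}^{\,n}$.

Let $\Re z\geq0$ and $\lambda=|1+z|/h$. Fix $\theta\in C^\infty(\R)$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Since $x_1\leq0$ on $S(w)$, multiplying the first argument of $w$ by $\theta(\lambda x_1)$ does not change $W(z)$. On the support of this factor $|e^{zx_1/h}|\leq e$, and each derivative costs $O(\lambda)$. By \eqref{order},
$$
 |W(z)|\leq Ch^{-N}|1+z|^k\qquad\textrm{for } \Re z\geq0,
$$
with some $C,N,k$. On the imaginary axis, (b) provides a $\delta\in(0,1]$ with
$$
 W(\pm\rmi\tau)=w(\psi_{a,\pm\tau e_1},q^b)=O(e^{-\delta/h})\qquad\textrm{for } 1\leq\tau\leq2 .
$$
After enlarging $C$ we can apply \eqref{twoconst} to $G(z)=C^{-1}h^N(1+z)^{-k}W(z)$, with $\Lambda=\delta/h$ and $\sigma=\delta/32$. We obtain
$$
 W(\sigma)=O(h^{-N}e^{-2\sigma^2/h}).
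$$
For $|c|\leq\sigma$ choose $a=c-\sigma e_1$. Completing the square gives $\psi_{c,0}=e^{(\sigma^2/2-\sigma c_1)/h}\,e^{\sigma x_1/h}\psi_{a,0}$, and therefore
\begin{equation}\label{small}
 w(\psi_{c,0},q^b)=O(h^{-N}e^{-\sigma^2/2h})\qquad\textrm{uniformly for } |c|\leq\sigma,\ b\in\overline{Y}{}^{\,n}.
\end{equation}

Now let $f\in C_0^\infty(\{|x|<\sigma\})$ and $q\in C_0^\infty(Y)^n$. The heat kernel is an approximate identity, so $(2\pi h)^{-d/2}\int f(c)\psi_{c,0}\,\der c\to f$ in $C_0^\infty(M)$ as $h\searrow0$, and likewise for each $q_j$. By \eqref{order} and \eqref{small},
$$
 w(f,q)=\lim_{h\searrow0}\,(2\pi h)^{-d(n+1)/2}\int f(c)\,q_1(b_1)\cdots q_n(b_n)\,w(\psi_{c,0},q^b)\,\der c\,\der b=0 .
$$
By (a) we get $w(f,\cdot)=0$ for all such $f$. This contradicts $x_0\in S(w)$.
\end{proof}

\section{The timelike tube theorem}\label{ttt}

A {\sl timelike deformation} is a family of smooth timelike curves $\gamma_s:[0,1]\to M$, $s\in[0,1]$, with common endpoints, such that $(s,u)\mapsto\gamma_s(u)$ is continuous. The {\sl timelike tube envelope} $\calE_T(\calO)$ of an open set $\calO$ is the smallest set $E\supset\calO$ that contains every timelike deformation whose initial curve $\gamma_0$ lies in the interior of $E$. We do not ask the tangent vectors to depend continuously on $s$. Such a requirement could only make the envelope smaller.

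\subsection{Deformations of timelike curves}

\begin{lemma}\label{geometry}
Let $S\subset M$ be a closed set without spacelike exterior normals, and let $(\gamma_s)$ be a timelike deformation. If $\gamma_0$ misses $S$, then so does every $\gamma_s$.
\end{lemma}

\begin{proof}
Otherwise there is a least $s_0>0$ such that $\gamma_{s_0}$ meets $S$, necessarily at an interior parameter value. Choose smooth coordinates $(t,x)\in\R\times\R^{d-1}$ centred at that point, in which the corresponding arc of $\gamma_{s_0}$ is the $t$-axis and $g=\der t^2-\der x^2$ at the origin. Let $Z=\{|t|\leq R,\ |x|\leq R\}$. For small $R$ the following holds on $2Z$: every timelike vector is a multiple of some $(1,v)$ with $|v|\leq2$, and $g((1,v),(1,v'))\geq\frac12$ whenever $|v|\leq2$ and $|v'|\leq\frac18$.

For $s<s_0$ close to $s_0$, the curve $\gamma_s$ contains a timelike graph $x=b(t)$, $|t|\leq R$. This graph misses $S$, and $\epsilon=\max|b|$ is as small as we please. Let $c$ be the polynomial of degree at most two with $c(\pm R)=b(\pm R)$ and $c(0)=0$, so that $c,\dot c=O(\epsilon)$. For $0\leq\sigma\leq1$ put
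$$
 b_\sigma=(1-\sigma)b+\sigma c,\qquad X_\sigma=(1,\dot b_\sigma)=(1-\sigma)X_0+\sigma X_1 .
$$
If $\epsilon$ is small, then at the point $(t,b(t))$ we have
$$
 g(X_\sigma,X_\sigma)\geq(1-\sigma)^2g(X_0,X_0)+\sigma/2 .
$$
Moving the base point to $(t,b_\sigma(t))$ changes the left side by $O(\sigma\epsilon)$. We can therefore fix $s$ so that the graphs of all the $b_\sigma$ are timelike and lie in $\{|x|<R\}$.

The function $\rho(\sigma)=\min\{|x-b_\sigma(t)| : (t,x)\in S\cap Z\}$ is continuous, with $\rho(0)>0=\rho(1)$. By compactness there is an $r\in(0,\rho(0))$ such that $|x|<R$ and $X_\sigma(t)$ is timelike at $(t,x)$ whenever $|x-b_\sigma(t)|\leq r$. Choose $\sigma$ with $\rho(\sigma)=r$, and a point $(t,x)\in S\cap Z$ at which this minimum is attained. Then $t\neq\pm R$, because $b_\sigma(\pm R)=b(\pm R)$ and $r<\rho(0)$. So the point is interior to $Z$, and the restriction of $\varphi=-|x-b_\sigma(t)|^2$ to $S$ has a local maximum there. The differential of $\varphi$ at this point is non-zero and annihilates the timelike vector $X_\sigma(t)$. It is thus a spacelike exterior normal, which is a contradiction.
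\end{proof}

\subsection{The Reeh-Schlieder theorem and the timelike tube theorem}

We prove the first theorem for the graph topology, since this is the form needed for the second.

\begin{theorem}\label{RS}
Let $\Omega$ be analytic, $\calO\subset M$ open and non-empty, and $n\geq0$. Let $\ell$ be a linear functional on $D$ that is continuous in the graph topology. If $\ell\circ\Psi$ vanishes on $C_0^\infty(\calO)^n$, then it vanishes on $C_0^\infty(M)^n$. In particular, if $\calA\Omega$ is dense in $D$, then $\calA(\calO)\Omega$ is dense in $\calH$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\ell$ and $\calO$ at once. The case $n=0$ is trivial. Assume the statement for $n$, let $\ell\circ\Psi$ vanish on $C_0^\infty(\calO)^{n+1}$, and put
$$
 w(f,q)=\ell(\Phi(f)\Psi(q)),\qquad q\in C_0^\infty(M)^n .
$$
The induction hypothesis applies to each functional $\ell\circ\Phi(f)$. Used with $\calO$ it shows that $S(w)\cap\calO=\emptyset$, and used with $Y$ it gives condition (a) of Proposition \ref{key}. Since $|\ell(v)|$ is bounded by a finite sum of terms $\|Bv\|$, Lemma \ref{gauss} gives (b) with $\Gamma=T^*M\setminus V^-$. Every non-zero covector lies in $\Gamma\cup(-\Gamma)$, so $S(w)$ has no exterior normals. As $S(w)\neq M$, it is empty, and $w=0$.

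For the last statement take $\ell=\langle\phi,\cdot\rangle$ with $\phi$ orthogonal to $\calA(\calO)\Omega$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{SW}}]\label{tube}
Let $\Omega$ be an analytic vector such that $\calA\Omega$ is dense in $D$ in the graph topology. Then $\calR(\calE_T(\calO))=\calR(\calO)$ for every open set $\calO\subset M$.
\end{theorem}

\begin{proof}
It suffices to show that every $A\in\calC(\calO)$ lies in $\calC(\calE_T(\calO))$. The form $Q_f$ in \eqref{comm} satisfies
\begin{equation}\label{Qbound}
 |Q_f(v',v)|\leq\|A\|\,\big(\|v'\|\,\|\Phi(f)v\|+\|\Phi(\bar f)v'\|\,\|v\|\big),
\end{equation}
so it is continuous in the graph topology. Fix $m,n\geq0$ and consider the multilinear form
$$
 w(f,(q',q))=Q_f\big(\Psi(\overline{q'}),\Psi(q)\big),\qquad (q',q)\in C_0^\infty(M)^{m+n}.
$$
Theorem \ref{RS}, applied first to $Q_f(v',\cdot)$ and then to $\overline{Q_f(\cdot,v)}$, gives condition (a) of Proposition \ref{key}. Let $\Gamma$ be the set of spacelike covectors. We have $\Gamma=-\Gamma$ and $\overline{\psi_{a,\xi}}=\psi_{a,-\xi}$. By Lemma \ref{gauss} and \eqref{order}, each of the two products in \eqref{Qbound} then has one exponentially small and one polynomially bounded factor when evaluated on the Gaussians in (b). So (b) holds, and $S(w)$ has no spacelike exterior normals.

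The open set $M\setminus S(w)$ contains $\calO$, and by Lemma \ref{geometry} it contains every timelike deformation of a curve in it. Hence it contains $\calE_T(\calO)$. Since $m$ and $n$ were arbitrary, $Q_f$ vanishes on $\calA\Omega\times\calA\Omega$ for every test function $f$ supported in $\calE_T(\calO)$. By density it vanishes on $D\times D$.
\end{proof}

\begin{rem}
In \cite{SW} the tubes are moved in $M\times M^{m+n}$, and the argument uses a point of first contact with the support. As the second factor is not compact, the existence of such a point needs a reason. For example, the indicator function of $\{(x,y)\in\R^2 : x>e^y\}$ vanishes for $x<0$ and has no covector $(\xi,0)$ in its analytic wavefront set, yet it is not zero. Above, condition (a) takes care of this by allowing the additional variables to stay in $Y$.
\end{rem}

\begin{rem}
For fields with values in a real analytic vector bundle, multiply the Gaussians by the sections of an analytic local frame. The proofs are otherwise unchanged.
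\end{rem}

\appendix

\section{The microsupport of a Gaussian}

In the chart used to define $\psi_{a,\xi}$, the estimate \eqref{fbi} comes down to a Gaussian integral. The definition requires it in every analytic chart, which we verify by the usual shift of contour.

\begin{lemma}\label{admissible}
Let $K$ be a compact set of covectors over the closed unit ball of a standard chart, and let $(a,\xi)\in K$ depend on $h$ in any way. Then $(\psi_{a,\xi})$ is uniformly microsupported in $K$.
\end{lemma}

\begin{proof}
The condition on supports and $C^k$-norms is clear. Let $y,L,\tilde\chi,\epsilon$ be as in \eqref{fbi}, and let $x=\kappa(y)$ be the transition map, defined on the overlap $N$ of the two charts. The integral in \eqref{fbi} is $\int\alpha\,e^{P/h}\,\der y$, where $\alpha=\tilde\chi\cdot(\chi\circ\kappa)\in C_0^\infty(N)$ and
$$
 P(y)=-\tfrac12(y-y_0)^2-\tfrac12(\kappa(y)-a)^2+\rmi\,\xi\cdot\kappa(y)-\rmi\,\eta\cdot y .
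$$
Integration by parts absorbs the factor $\eta^\mu$. It replaces $\alpha$ by a polynomial $\alpha_\mu$ in $h$ and the derivatives of $\alpha$ and of $P+\rmi\eta\cdot y$. This amplitude is independent of $\eta$ and uniformly bounded.

The set $L'=\{y_0\in L\cap N : |\kappa(y_0)|\leq\frac32\}$ is compact, and $\alpha=1$ near it. So there is an $r\in(0,\frac12)$ such that for all $y_0\in L'$ and $(a,\xi)\in K$:
\begin{enumerate}[(i)]
 \item $\kappa$ and each $\alpha_\mu$ extend holomorphically, with uniform bounds, to the complex ball $|y-y_0|<3r$;
 \item $|\kappa'(y)^T\xi-\kappa'(y_0)^T\xi|\leq\epsilon/4$ for real $y$ with $|y-y_0|\leq r$;
 \item if $|\kappa(y_0)-a|<r$, then $(y_0,\kappa'(y_0)^T\xi)$ is within $\epsilon/2$ of $K$.
\end{enumerate}

If $y_0\notin N$ or $|\kappa(y_0)-a|\geq r$, then by compactness $\Re P\leq-\delta$ on $\supp\alpha$ with a uniform $\delta>0$, and we are done. Otherwise $y_0\in L'$, and by (iii) the vector $\eta-\kappa'(y_0)^T\xi$ has length at least $\epsilon/2$. Let $\omega$ be the unit vector in its direction. By (ii),
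$$
 \omega\cdot\Im\nabla P(y)=\omega\cdot(\kappa'(y)^T\xi-\eta)\leq-\epsilon/4\qquad\textrm{for real } y \textrm{ with } |y-y_0|\leq r .
$$
Fix $\beta\in C_0^\infty(\{|y|<r\})$ with $0\leq\beta\leq1$ and $\beta(0)=1$. By (i) and Cauchy's theorem we may integrate over the contour $y-\rmi s\beta(y-y_0)\omega$, where $0<s<r$. The second derivatives of $P$ do not involve $\eta$, so on this contour Taylor's formula gives
$$
 \Re P\leq-\tfrac12|y-y_0|^2-\tfrac{\epsilon}{4}\,s\,\beta(y-y_0)+Cs^2\beta(y-y_0)^2 .
$$
For a fixed small $s$ the right side is at most $-\delta$, with $\delta>0$ independent of $y,y_0,\eta,a,\xi$ and $\mu$. This proves \eqref{fbi}.
\end{proof}

\end{document}
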